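\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\hgt}{\operatorname{ht}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title[]{Long time integration of periodic NLS: PSPACE-hardness via resonant networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that it is PSPACE-hard to compute, within two percent in $L^2$, the solution of the cubic Schr\"odinger equation on $\mathbb{T}^d$, $d\ge2$, at a time $T$ written in binary. The same holds, with a fixed relative accuracy, for every polynomial nonlinearity $f(|u|^2)u$ when $d\ge2$, and on the circle when there is no cubic term. Hence no numerical method for these equations has a cost polynomial in the size of the datum and in $\log T$, unless $\mathrm{P}=\mathrm{PSPACE}$. The hard data are arbitrarily small trigonometric polynomials of polynomial degree. The proof realizes an arbitrary graph as a set of resonant Fourier modes which traps the solution for exponentially long times, and makes these modes evaluate a quantified Boolean formula.
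\end{abstract}
\maketitle

\section{Introduction}

We study the cost of computing solutions of the periodic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
i\partial_tu=-\Delta u+f(|u|^2)u,\qquad u(0)=u_0,\qquad (t,x)\in\mathbb{R}\times\mathbb{T}^d,
\end{equation}
where $f(\rho)=\pm\rho^q+O(\rho^{q+1})$ is a fixed real polynomial and $q\ge1$. Two time scales limit the step size of a classical integrator for \eqref{nls}.
\begin{enumerate}
\item[(A)] The Fourier mode $k$ oscillates on the time scale $|k|^{-2}$. Schemes which approximate these oscillations lose accuracy on rough solutions.
\item[(B)] A solution of amplitude $\delta$ departs from the free flow on the time scale $\delta^{-2q}$. Even if the oscillations are integrated exactly, the number of steps grows at least linearly with the final time $T$.
\end{enumerate}

Much of obstacle (A) has been removed by building the resonance structure of the equation into the scheme \cite{OS18,BS22,RS24}. For the cubic equation on the circle, Ostermann, Rousset and Schratz \cite{ORS} obtained convergence rates for $H^s$ data with any $s>0$, and they pointed to higher dimensions and more general nonlinearities as the next cases. Their rates were improved in \cite{Wu22,CLWY}, and their analysis was carried over to two dimensions in \cite{JORS}. These results concern a fixed time interval.

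For some integrable equations, obstacle (B) has been removed as well. Alama Bronsard, Chen and Dolbeault \cite{ACD} constructed schemes for the Benjamin--Ono, Calogero--Sutherland and cubic Szeg\H{o} equations which are exact in time, so that their operation count does not depend on $T$; see \cite{AL26} for $L^2$ data. For perturbations of such equations one returns to time stepping \cite{ACM26}.

This raises the question of how far an exact treatment of the resonances can go for \eqref{nls}. Is there a method which reaches time $T$ at a cost polynomial in $\log T$, at least for small and smooth data? We show that in higher dimensions, and for higher powers, the answer is no unless $\mathrm{P}=\mathrm{PSPACE}$.

By a \emph{formula} we mean a fully quantified Boolean formula whose quantifier-free part is a conjunction of distinct clauses with three literals each. Deciding the truth of a formula is PSPACE-complete \cite{SM73}. The degree of a trigonometric polynomial is the largest $|k|$ in its spectrum.

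\begin{theorem}\label{main}
Let $(d,q)\neq(1,1)$. There are constants $c,C>0$ and a polynomial time algorithm which, given a formula with $n\ge C$ variables, returns a trigonometric polynomial $u_0$ with coefficients in $\mathbb{Q}(i)$, a positive integer $T$ and $2q$ distinct frequencies $k^\pm_1,\dots,k^\pm_q$. The solution $u$ of \eqref{nls} is smooth and global, and the following holds.
\begin{itemize}
\item[(i)] The degree of $u_0$ is at most $n^C$, $0<\|u_0\|_{L^2}\le2^{-n}$, and $T\le2^{Cn}$.
\item[(ii)] For $0\le t\le T$ and $1\le j\le q$,
$$
\Bigl||\widehat u(t,k_j^\pm)|^2-\tfrac1{2q}\|u_0\|_{L^2}^2\Bigr|\le2^{-n}\|u_0\|_{L^2}^2 .
$$
\item[(iii)] Let $v=\e^{-iT\Delta}u(T)$ and $\Theta=\arg\prod_{j=1}^q\widehat v(k_j^+)\overline{\widehat v(k_j^-)}$. Then
$$
|\Theta|\le 1/n\quad\text{if the formula is false},\qquad c\le|\Theta|\le1\quad\text{if it is true}.
$$
\end{itemize}
Properties {\rm(ii)} and {\rm(iii)} persist for every datum with the same spectrum as $u_0$ at $L^2$ distance at most $T^{-1}\|u_0\|_{L^2}$ from it. For $q=1$ one can take $c=1/7$.
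\end{theorem}

\begin{cor}\label{cor}
Let $(d,q)\ne(1,1)$. There is $\varepsilon>0$, with $\varepsilon=1/50$ if $q=1$, for which the following problem is PSPACE-hard. Given an integer $T$ in binary and a trigonometric polynomial $u_0$, as the list of all its coefficients up to its degree, find a trigonometric polynomial $U$ with
$$
\|U-u(T)\|_{L^2}\le\varepsilon\|u_0\|_{L^2}.
$$
The problem remains PSPACE-hard if $u_0$ is restricted to any ball about the origin in any space $H^s$.
\end{cor}

The corollary makes no assumption on the form of the method. It applies to explicit formulas and linearizing transformations as much as to time stepping, and it applies to quantum algorithms unless $\mathrm{BQP}=\mathrm{PSPACE}$. For the cubic equation, the solutions in Theorem~\ref{main} stay exponentially close to a sum of two plane waves, and it is hard to say where their interference fringes lie at time $T$. The difficulty is not one of resolution or precision: time stepping with polynomially many modes and $O(n)$ digits finds the answer (Remark~\ref{remspace}). What cannot be made polynomial is the running time.

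The case $(d,q)=(1,1)$ contains the integrable cubic equation studied in \cite{ORS}. Its cubic resonances are all trivial. Our result says nothing about that equation, nor about its non-integrable perturbations by higher powers.

PSPACE-hardness is known for ordinary differential equations with a right-hand side designed for the purpose \cite{Kaw10,Bou26}, and recently for the three-body problem \cite{3body}. Atia and Aharonov \cite{AA17} used it to rule out the fast-forwarding of general many-body quantum systems. Turing machines have been embedded in nonlinear wave equations by designing the nonlinearity \cite{Tao17}, and in stationary Euler flows by designing the metric \cite{CMPP}. For fixed dispersive equations, there are lower bounds for quantum state preparation \cite{ACCK}, and \#P-hardness at a fixed time and high precision for data given by a program \cite{KG26}. We are not aware of an earlier hardness result for the long time integration of \eqref{nls}. Here the equation and the torus are fixed, and only polynomially many Fourier coefficients can be chosen.

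The main idea is to use the resonances as wiring. Given a graph, we attach a weak \emph{signal} mode to each vertex and $2q$ stronger \emph{pump} modes to each edge. The frequencies are chosen so that the pumps of an edge resonate with the signals at its ends, and so that no other resonance drains these modes. The signals then obey a linear Schr\"odinger equation on the graph, with coefficients that rotate at rates set by the intensities of the pumps. We make this equation multiply exponentially many permutations of five modes, whose product is the truth value of the formula. As the evolution is unitary, errors add up instead of multiplying. Finally, in the true case the signal drives a current around a triangle of the graph. This current slowly detunes the largest pumps, and shifts their phase by an amount of order one.

Designed resonant sets go back to Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}; see \cite{GT12} for the quintic equation on the circle. The distinction between resonances which move mass among the outside modes and those which create it is that of Procesi and Procesi \cite{PP12}, and arithmetic conditions excluding the latter appear in \cite{MP18}. The word of permutations comes from Barrington \cite{Bar89} and Cai and Furst \cite{CF91}. The elimination of fast modes is a dynamical form of the perturbation gadgets of \cite{KKR}.

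\subsection*{Outline of the paper}
Section~\ref{secnet} introduces resonant networks and states that every graph can be realized with frequencies of polynomial size. In section~\ref{secav} we show that small solutions of \eqref{nls} follow the network. In section~\ref{secel} we reduce the network to an equation for a few slow signals and the phases of the pumps. Section~\ref{secform} encodes a formula in this equation, and section~\ref{secmain} proves the main results. The arithmetic construction of the frequencies is given in section~\ref{secarith}.

\subsection*{Notations}
The torus $\mathbb{T}^d=(\mathbb{R}/2\pi\Z)^d$ carries its normalized measure. The letter $C$ and the symbols $\lesssim$ and $O(\cdot)$ refer to constants which depend only on $d$ and $f$ and may change from line to line. Given $L\ge2$, we write $O_L(x)$ for a quantity bounded by $L^Cx$. Vectors carry the Euclidean norm $|\cdot|$ unless an index indicates otherwise. The indicator function of a set $X$ is $\mathbf 1_X$, and $\mathbf 1_j=\mathbf 1_{\{j\}}$.

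\section{Resonant networks}\label{secnet}

A smooth solution of \eqref{nls} is also a solution on any torus of higher dimension. It therefore suffices to treat the cases
$$
d=2,\ q=1\qquad\text{and}\qquad d=1,\ q\ge2,
$$
to which we restrict ourselves from now on.

A \emph{resonance} is a pair of $(q+1)$-tuples $(k_0,\dots,k_q)$, $(l_0,\dots,l_q)$ in $\Z^d$, called its sides, such that $\sum k_j=\sum l_j$ and $\sum|k_j|^2=\sum|l_j|^2$. It is \emph{trivial} if one side is a permutation of the other. The resonant Hamiltonian is
\begin{equation}\label{Hres}
\mathcal H(v)=\frac1{2\pi(q+1)}\int_0^{2\pi}\!\!\int_{\mathbb{T}^d}|\e^{i\sigma\Delta}v|^{2q+2}\dd x\dd\sigma
=\frac1{q+1}\sum_{\text{resonances}}\ \prod_{j=0}^q\widehat v(k_j)\overline{\widehat v(l_j)} .
\end{equation}

A \emph{network} is a finite simple graph $G=(V,E)$ in which each edge has an orientation, written $e=(a,b)$. To each edge we attach two sets $P_e,Q_e$ of $q$ new indices each, its pumps. We let $\J$ be the disjoint union of $V$ and all these sets, and we put $J=|\J|$.

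A \emph{realization} of $G$ is an injective map $j\mapsto k_j$ from $\J$ to a subgroup $\Gamma\subset\Z^d$ of finite index, with image $\Lambda$, such that:
\begin{itemize}
\item[(R1)] for every edge $e=(a,b)$, the tuples $(k_j)_{j\in\{a\}\cup P_e}$ and $(k_j)_{j\in\{b\}\cup Q_e}$ form a resonance;
\item[(R2)] if a resonance in $\Gamma$ has one side in $\Lambda$ and at most two entries of the other side outside $\Lambda$, then it is trivial or, up to order, one of those in (R1).
\end{itemize}

\begin{proposition}\label{real}
Every network with $J\ge C$ has a realization with $|k_j|\le J^C$ for all $j$, which can be computed in time polynomial in $J$.
\end{proposition}

The proof is arithmetic and independent of the rest of the paper. We postpone it to section~\ref{secarith}.

For $z\in\C^\J$ and $e=(a,b)$ we set
$$
I_j=|z_j|^2,\qquad \gamma=q!\,(q+1)!,\qquad p_e=\prod_{j\in P_e}z_j\prod_{j\in Q_e}\overline{z_j},\qquad \Phi_e=\gamma p_ez_a\overline{z_b}.
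$$
By (R1) and (R2), the value of $\mathcal H$ at $\sum z_j\e^{ik_j\cdot x}$ is
$$
\mathcal H_G(z)=Z(I)+2\sum_{e\in E}\Re\Phi_e,\qquad Z(I)=\gamma\sum_{|\alpha|=q+1}\frac{I^\alpha}{(\alpha!)^2},
$$
which does not depend on the realization. With $\omega_j=\partial Z/\partial I_j$ we have
\begin{equation}\label{field}
\frac{\partial\mathcal H_G}{\partial\overline{z_j}}=
\begin{cases}
(\omega_j+\overline{\Phi_e}/I_j)z_j,& j\in P_e,\\
(\omega_j+\Phi_e/I_j)z_j,& j\in Q_e,\\
\omega_jz_j+\gamma\sum_{e=(a,j)}p_ez_a+\gamma\sum_{e=(j,b)}\overline{p_e}z_b,& j\in V.
\end{cases}
\end{equation}
An \emph{$\epsilon$-solution} of the network is a Lipschitz curve $z(t)$ such that $|i\dot z-\partial_{\overline z}\mathcal H_G(z)|\le\epsilon$ almost everywhere.

\begin{lemma}\label{freq}
Let $\omega_*=\gamma\sum_{|\alpha|=q}I^\alpha/(\alpha!)^2$. For $i\ne j$ we have
$$
\omega_j-\omega_*=I_j\,\mu_j(I),\qquad \omega_j-\omega_i=(I_i-I_j)\,\mu_{ij}(I),
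$$
where $\mu_j$ and $\mu_{ij}$ are homogeneous polynomials of degree $q-1$ with coefficients $O(1)$. Moreover $\mu_{ij}(I)\gtrsim(\sum_l I_l)^{q-1}$, and $\mu_{ij}=1$ if $q=1$.
\end{lemma}

\begin{proof}
We have $\omega_j=\gamma\sum_{|\alpha|=q}I^\alpha(\alpha!)^{-2}(\alpha_j+1)^{-1}$. This gives the first identity, and
$$
\omega_j-\omega_i=\gamma\sum_{|\alpha|=q}\frac{I^\alpha}{(\alpha!)^2}\,\frac{\alpha_i-\alpha_j}{(\alpha_i+1)(\alpha_j+1)} .
$$
We pair each $\alpha$ with $\alpha_i>\alpha_j$ with the index in which these two entries are exchanged. The pair contributes $I_i-I_j$ times a polynomial with nonnegative coefficients. The pairs with $\alpha_j=0$ already produce every monomial of degree $q-1$.
\end{proof}

\section{Long time approximation by the network}\label{secav}

We cannot compare \eqref{nls} with an exact solution of the network by Gronwall's lemma, since the time is too long. Instead we show that the solution of \eqref{nls} is close to an $\epsilon$-solution, with only polynomial losses. We take the sign $+$ in $f$; the other sign is treated in Remark~\ref{sign}.

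\begin{proposition}\label{av}
Consider a realization of $G$, a vector $z^0\in\C^\J$, and a number $L\ge2$ which bounds $J$, $|z^0|$ and all $|k_j|$. Let $0<\delta\le L^{-C}$ and $R=\delta^{-2q}$. Then the solution of \eqref{nls} with $u_0=\delta\sum z_j^0\e^{ik_j\cdot x}$ is smooth and global, and there is a $\delta^{1/3}$-solution $z$ on $[0,L]$ with $z(0)=z^0$ and
$$
\Bigl\|\delta^{-1}\e^{-iRt\Delta}u(Rt)-\sum_{j\in\J}z_j(t)\e^{ik_j\cdot x}\Bigr\|_{L^2}\le\delta^{1/3},\qquad 0\le t\le L .
$$
\end{proposition}

\begin{proof}
Since $d\le2$, the conserved sum of mass and energy equals $\|u\|_{H^1}^2+O(\|u\|_{H^1}^4)$ near the origin. Hence $\|u(t)\|_{H^1}\le2\|u_0\|_{H^1}$, and the local theory in $H^1$ \cite{Bour93,BGT04} gives a global smooth solution. Its spectrum stays in $\Gamma$, by uniqueness and translation invariance. The function $v(t)=\delta^{-1}\e^{-iRt\Delta}u(Rt)$ satisfies $\|v\|_{H^1}=O_L(1)$ and, in $L^2$,
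$$
i\partial_tv=F(Rt,v)+O_L(\delta^2),\qquad F(\sigma,v)=\e^{-i\sigma\Delta}\bigl(|\e^{i\sigma\Delta}v|^{2q}\e^{i\sigma\Delta}v\bigr).
$$
In particular $\|\partial_tv\|_{L^2}=O_L(1)$ by Sobolev embedding. The map $F$ is $2\pi$-periodic in $\sigma$, and its mean is $F_0=\partial_{\overline v}\mathcal H$.

Let $\Pi$ be the projection on the frequencies in $\Lambda$. Bounding Fourier coefficients by $L^1$ norms, we see that $\Pi F(\sigma,v)$ and $\langle F(\sigma,v),\Pi v\rangle$ are bounded and Lipschitz in $v$ for the $L^2$ distance, with constants $O_L(1)$, on the $H^1$ ball containing the solution. Freezing $v$ on intervals of length $2\pi/R$ thus allows us to replace $F$ by $F_0$ in their time integrals, with an error $O_L(R^{-1})$. We put $w=(1-\Pi)v$ and $m=\|w\|^2_{L^2}$. Using the conservation of mass for the second line, we get for $t\le L$
\begin{align}
\Pi v(t)&=v(0)-i\int_0^t\Pi F_0(v)\dd t'+O_L(\delta^2),\label{av1}\\
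m(t)&=-2\int_0^t\Im\langle F_0(v),\Pi v\rangle\dd t'+O_L(\delta^2).\label{av2}
\end{align}

Now $2\Im\langle F_0(v),\Pi v\rangle$ is the derivative of $\mathcal H(\e^{i\alpha}\Pi v+w)$ at $\alpha=0$. We expand \eqref{Hres} into terms with $a$ factors $w$ and $b$ factors $\overline w$. The terms with $a=b$ do not depend on $\alpha$. Those with $(a,b)=(1,0),(0,1),(2,0),(0,2)$ vanish by (R2). In the remaining terms $r=a+b$ lies between $3$ and $2q+1$, and we claim that
$$
\int_0^{2\pi}\|\e^{i\sigma\Delta}w\|_{L^r}^r\dd\sigma=O_L(m^{5/4}).
$$
For $d=1$ this follows from $\|w\|_{L^\infty}^2\lesssim\|w\|_{L^2}\|w\|_{H^1}$. For $d=2$ we have $r=3$, and Bourgain's Strichartz estimate \cite{Bour93} gives
$$
\|\e^{i\sigma\Delta}w\|_{L^4([0,2\pi]\times\mathbb{T}^2)}\lesssim\|w\|_{H^{1/6}}\le\|w\|_{L^2}^{5/6}\|w\|_{H^1}^{1/6}.
$$
The other factors satisfy $\|\e^{i\sigma\Delta}\Pi v\|_{L^\infty}=O_L(1)$. Hence \eqref{av2} yields $m(t)\le L^C(\delta^2+\sup_{[0,t]}m^{5/4})$. As $m(0)=0$, continuity gives $m\le\delta$ on $[0,L]$.

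We identify the range of $\Pi$ with $\C^\J$, so that $\Pi F_0(\Pi v)=\partial_{\overline z}\mathcal H_G(\Pi v)$, and we set
$$
z(t)=z^0-i\int_0^t\partial_{\overline z}\mathcal H_G(\Pi v)\dd t'.
$$
By \eqref{av1}, $z-\Pi v=O_L(\delta^{1/2})$. Therefore also $i\dot z-\partial_{\overline z}\mathcal H_G(z)=O_L(\delta^{1/2})$.
\end{proof}

\begin{rem}\label{sign}
If the sign in $f$ is $-$, then $\overline v$ satisfies $i\partial_t\overline v=F(-Rt,\overline v)+O_L(\delta^2)$, and the proof applies to $\overline v$ without change. For Theorem~\ref{main} it then suffices to conjugate $u_0$ and to change the signs of the frequencies $k_j^\pm$.
\end{rem}

\section{Elimination of the fast modes}\label{secel}

A \emph{weighted network} is a network with a partition $V=V_0\cup V_1$ such that no edge has both ends in $V_0$, together with numbers $g_e>0$ and $\theta_e^0,\nu_e\in\mathbb{R}$ for each edge. An edge is \emph{inner} if both ends are in $V_1$, and \emph{outer} otherwise. For $\theta\in\mathbb{R}^E$, let $H(\theta)$ be the Hermitian matrix on $\C^V$ whose nonzero entries are $H_{ba}=\overline{H_{ab}}=g_e\e^{i\theta_e}$ for $e=(a,b)$. In the decomposition $\C^{V_0}\oplus\C^{V_1}$ we write
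$$
H=\begin{pmatrix}0&B^*\\B&D\end{pmatrix},\qquad h=-B^*D^{-1}B,
$$
and we require that $D(\theta)$ be invertible for every $\theta$.

Given $\kappa>0$, we define the reference intensities of the pumps by
$$
\gamma A_e^q=g_e\quad(e\text{ inner}),\qquad \gamma A_e^q=\kappa g_e\quad(e\text{ outer}).
$$
Let $A\in\mathbb{R}^\J$ be equal to $A_e$ on the pumps of $e$ and to $0$ on $V$. We set $m_e=2q\,\mu_{ij}(A)$ for $i\in P_e$ and $j\in Q_e$; by symmetry the choice of $i,j$ does not matter. We shall assume that
\begin{equation}\label{norm}
1\le\sum_{e\in E}A_e\le2 .
\end{equation}
By Lemma~\ref{freq} we then have $0<m_-\le m_e\le m_+$ with constants depending only on $q$. For $q=1$ we take $m_\pm=2$.

Given $\beta\in(0,1]$ and a unit vector $\psi^0\in\C^{V_0}$, we choose $z^*\in\C^\J$ such that
\begin{equation}\label{zstar}
\begin{gathered}
|z_j^*|^2=A_e\pm\kappa^2\nu_e/m_e,\qquad \arg p_e(z^*)=\theta_e^0,\\
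(z_a^*)_{a\in V}=\kappa\sqrt\beta\,\bigl(\psi^0,\,-\kappa(D^{-1}B)(\theta^0)\psi^0\bigr).
\end{gathered}
\end{equation}
In this section the upper sign refers to $j\in P_e$ and the lower sign to $j\in Q_e$. We use the slow time $s=\kappa^2t$, denote derivatives in $s$ by a prime, and write $\partial_e=\partial/\partial\theta_e$.

\begin{proposition}\label{elim}
Let $L\ge2$ bound $J$, $S$, $\beta^{-1}$, $\sup_\theta\|D^{-1}\|$ and all $g_e$, $g_e^{-1}$, $|\nu_e|$. Assume \eqref{norm} and $\kappa\le L^{-C}$. Let $z$ be a $\kappa^{10}$-solution for $0\le t\le\kappa^{-2}S$ with $|z(0)-z^*|\le\kappa^{10}$. Then the pumps do not vanish and satisfy $|I_j-A_e|\le\kappa$. Moreover, there are Lipschitz functions $\theta_e=\arg p_e$, $y_e\in\mathbb{R}$ and $\psi\in\C^{V_0}$ of $s\in[0,S]$ which satisfy
\begin{equation}\label{slow}
\begin{gathered}
i\psi'=(h(\theta)+\Xi)\psi,\qquad \theta_e'=y_e,\qquad y_e'=\beta m_e\langle\partial_eh(\theta)\psi,\psi\rangle,\\
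\psi(0)=\psi^0,\qquad\theta_e(0)=\theta_e^0,\qquad y_e(0)=\nu_e,
\end{gathered}
\end{equation}
up to an error of at most $\kappa$ in each equation. Here $\Xi(s)$ is a real diagonal matrix with $\|\Xi\|\lesssim\beta$.
\end{proposition}

\begin{proof}
Let $\theta_e$ be the continuous argument of $p_e$ which starts near $\theta^0_e$. We define $\psi$, $\phi\in\C^{V_1}$ and $y_e$ by
$$
(z_a)_{a\in V}=\kappa\sqrt\beta\,\e^{-i\int_0^t\omega_*\dd t'}(\psi,\kappa\phi),\qquad
y_e=\nu_e-2m_e\kappa^{-4}\int_0^s\Im\Phi_e\dd s'.
$$
The initial conditions in \eqref{slow} hold by \eqref{zstar}. We work on the largest initial interval on which
\begin{equation}\label{boot}
|\psi|\le2,\qquad|\phi+(D^{-1}B)(\theta)\psi|\le1,\qquad A_e/2\le I_j\le2A_e\quad(j\in P_e\cup Q_e),
\end{equation}
and we shall improve these three bounds.

We begin with the pumps. By \eqref{boot}, $\phi=O_L(1)$. Hence $\Phi_e=O_L(\kappa^4)$ for both kinds of edges, and $y_e,y_e'=O_L(1)$. By \eqref{field}, $I_j'=O_L(\kappa^2)$ for all $j\in\J$, and the pumps satisfy $\dot I_j=\mp2\Im\Phi_e+O_L(\kappa^{10})$. Thus
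$$
I_j=A_e\pm\kappa^2y_e/m_e+O_L(\kappa^8).
$$
Since $A_e^{-1}=O_L(\kappa^{-1})$, this improves the third bound in \eqref{boot}. Again by \eqref{field},
$$
\frac{\dot p_e}{p_e}=i\Bigl(\sum_{Q_e}\omega_j-\sum_{P_e}\omega_j\Bigr)+i\overline{\Phi_e}\Bigl(\sum_{Q_e}I_j^{-1}-\sum_{P_e}I_j^{-1}\Bigr)+O_L(\kappa^9).
$$
As $I-A=O_L(\kappa^2)$, Lemma~\ref{freq} shows that the first bracket is $\kappa^2y_e+O_L(\kappa^4)$. The second bracket is $O_L(\kappa^2A_e^{-2})=O_L(1)$. We conclude, using \eqref{zstar} for the last statement, that
\begin{equation}\label{pe}
p_e'/p_e=iy_e+O_L(\kappa^2),\qquad\theta_e'=y_e+O_L(\kappa^2),\qquad|p_e|=A_e^q\bigl(1+O_L(\kappa^2)\bigr).
\end{equation}

We turn to the signals. Let $\widetilde B,\widetilde D$ be obtained from $B,D$ by replacing $\e^{i\theta_e}$ with $p_e/A_e^q$. They differ from $B(\theta),D(\theta)$ by $O_L(\kappa^2)$. Let $\Xi$ be the diagonal matrix with entries $\kappa^{-2}(\omega_a-\omega_*)$, $a\in V_0$. Lemma~\ref{freq} gives $\|\Xi\|\lesssim\beta$ and $\Xi'=O_L(1)$, as well as $\omega_a-\omega_*=O_L(\kappa^4)$ for $a\in V_1$. The last line of \eqref{field} therefore yields
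\begin{equation}\label{sig}
i\psi'=\Xi\psi+\widetilde B^*\phi+O_L(\kappa^4),\qquad i\kappa^2\phi'=\widetilde B\psi+\widetilde D\phi+O_L(\kappa^4).
\end{equation}
We set $Y=\widetilde D^{-1}\widetilde B$, $W=(1+\kappa^2YY^*)^{-1}$ and $w=\phi+Y\psi$. Since $Y\widetilde B^*=YY^*\widetilde D$, we get
$$
iw'=\kappa^{-2}W^{-1}\widetilde Dw+K\psi+O_L(\kappa^2),\qquad K=iY'+Y(\Xi-\widetilde B^*Y).
$$
Let $K_0$ be the matrix obtained from $K$ by replacing each $p_e'$ occurring in $Y'$ with $iy_ep_e$. By \eqref{pe}, $K=K_0+O_L(\kappa^2)$, and both $K_0$ and $K_0'$ are $O_L(1)$. Hence $w_1=w+\kappa^2\widetilde D^{-1}WK_0\psi$ satisfies
$$
iw_1'=\kappa^{-2}W^{-1}\widetilde Dw_1+O_L(\kappa^2),\qquad w_1(0)=O_L(\kappa^2).
$$
The matrix $\widetilde D$ is Hermitian, $W-1$ and $W'$ are $O_L(\kappa^2)$, and $w_1=O_L(1)$. Consequently
$$
\langle Ww_1,w_1\rangle'=O_L(\kappa^2)\,|w_1|.
$$
It follows that $w_1$, and then $\phi+D^{-1}B\psi$, are $O_L(\kappa^2)$. This improves the second bound in \eqref{boot}. Inserting it in \eqref{sig} gives the equation for $\psi$ in \eqref{slow}, with an error $O_L(\kappa^2)$. As $h+\Xi$ is Hermitian, $|\psi|=1+O_L(\kappa^2)$. Thus \eqref{boot} holds on all of $[0,S]$.

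Finally, with $\Psi=(\psi,-D^{-1}B\psi)$, the definition of $y_e$ gives $y_e'=\beta m_e\langle\partial_eH\,\Psi,\Psi\rangle+O_L(\kappa^2)$. Differentiating $h=-B^*D^{-1}B$ shows that $\langle\partial_eH\,\Psi,\Psi\rangle=\langle\partial_eh\,\psi,\psi\rangle$.
\end{proof}

\section{Formulas as weighted networks}\label{secform}

We fix a formula with $n\ge C$ variables and set
$$
S_0=2^{6n},\qquad \ell=30n,\qquad S=2^\ell=S_0^5 .
$$
The first lemma is the construction of \cite{Bar89,CF91} in the form that we need.

\begin{lemma}\label{word}
There are even permutations $\sigma_0,\dots,\sigma_{S-1}$ of $\{1,\dots,5\}$ such that $\sigma_j=\mathrm{id}$ for $j\ge S_0$, and such that $\sigma_{S_0-1}\cdots\sigma_0$ is the cycle $(1\,2\,3)$ if the formula is true and the identity otherwise. The map $j\mapsto\sigma_j$ is computed by a deterministic automaton with at most $n^C$ states, constructible in polynomial time, which reads the $\ell$ bits of $j$ starting from the least significant one.
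\end{lemma}

\begin{proof}
The formula is the value of a complete binary tree of depth $2n$ in which each level consists only of AND gates or only of OR gates. The upper levels are the quantifiers, padded with dummy variables. The lowest $O(\log n)$ levels select one of the at most $8n^3$ clauses and one of its literals, with repetitions if needed.

Every element $\sigma$ of the alternating group $\mathfrak A_5$ is a commutator $bab^{-1}a^{-1}$. For $x,y\in\{0,1\}$ we have
$$
\sigma^{x\wedge y}=b^ya^xb^{-y}a^{-x},\qquad\sigma^{x\vee y}=\sigma^y\sigma^x(\sigma^{-1})^{x\wedge y}.
$$
So, for the gate $*$ of level $l$, there are maps $\tau_{l,0},\dots,\tau_{l,7}$ of $\mathfrak A_5$ into itself with
$$
\sigma^{x*y}=\tau_{l,7}(\sigma)^y\,\tau_{l,6}(\sigma)^x\cdots\tau_{l,1}(\sigma)^y\,\tau_{l,0}(\sigma)^x .
$$
We apply this identity recursively, starting with $\sigma=(1\,2\,3)$ at the root, and obtain a word of length $8^{2n}=S_0$. If $j$ has the octal digits $j_1,\dots,j_{2n}$, the most significant first, its letter is
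$$
\sigma_j=\bigl(\tau_{2n,j_{2n}}\circ\dots\circ\tau_{1,j_1}(\sigma)\bigr)^x,
$$
where $x$ is the value of the leaf addressed by the parities of these digits.

The automaton stores its position, the current octal digit and the composition of the maps $\tau$ met so far. It also stores the $O(\log n)$ parities which select the literal, and later the value of this literal. A last flag records whether $j\ge S_0$.
\end{proof}

For $\sigma\in\mathfrak A_5$ we fix a Hermitian matrix $X(\sigma)$ such that $\e^{-iX(\sigma)}$ is the permutation matrix of $\sigma$, with $X(\mathrm{id})=0$.

\begin{proposition}\label{comp}
One can construct in polynomial time a weighted network with $V_0=\{1,\dots,5\}$ and $J\le n^C$, such that $g_e$, $g_e^{-1}$, $|\nu_e|$ and $\|D^{-1}\|$ are at most $2^{Cn}$, and $\sum_{e\text{ \rm inner}}A_e\le2^{-3n}$. With $\theta^*(s)=\theta^0+s\nu$, it satisfies
\begin{align}
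\|\partial_eh(\theta)\|&\le n^C&&\text{if }|\theta-\theta^*(s)|_\infty\le1/n\text{ for some }s,\label{lip}\\
\|h(\theta^*(s))-\chi(s)X(\sigma_j)\|&\le n^CS^{-2}&&\text{if }j\le s\le j+1,\ 0\le j<S,\label{gate}
\end{align}
where $\chi$ is a real function of period $1$ and mean $1$.
\end{proposition}

\begin{proof}
We first read the bits of $j$ from periodic functions of $s$. Let $\mathcal K(x)$ be the multiple of $\cos^{2m}(\pi x)$ with mean $1$. We choose $m=O(n)$ so that $\mathcal K\le S^{-2}$ at distance at least $1/16$ from $\Z$. Let $\zeta_0$ have period $1$, be equal to $1$ on $[-\frac1{16},\frac5{16}]$ and to $0$ on $[\frac7{16},\frac{13}{16}]$, and be affine in between. We set $\chi(s)=\mathcal K(s-\frac14)$ and $\zeta=\mathcal K*\zeta_0$. These are nonnegative trigonometric polynomials of degree at most $m$, whose nonzero coefficients have modulus at least $2^{-Cn}$. Moreover,
$$
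\zeta(x)+\zeta(x+\tfrac12)=1,\qquad\zeta\ge1-S^{-2}\ \text{ on }[0,\tfrac14],\qquad\sum_k|\widehat\zeta(k)|\le C,\qquad\sum_k|\widehat\chi(k)|\le Cn .
$$
For $j=\sum_{l<\ell}b_l2^l$, with the convention $b_{-1}=0$, let
$$
\zeta_j(s)=\prod_{l=0}^{\ell-1}\zeta\Bigl(\frac s{2^{l+1}}-\frac{b_l}2-\frac{b_{l-1}}4\Bigr),\qquad
h^\sharp(s)=\chi(s)\sum_{j=0}^{S-1}\zeta_j(s)X(\sigma_j).
$$
Summing over $b_{\ell-1},\dots,b_0$ in turn gives $\sum_j\zeta_j=1$. For $s\in[j,j+\frac12]$, every argument of $\zeta$ in $\zeta_j(s)$ lies in $[0,\frac14]$ modulo $1$, so that $\zeta_j(s)\ge1-\ell S^{-2}$. For $s\in[j+\frac12,j+1]$ we have $\chi(s)\le S^{-2}$. Hence \eqref{gate} will follow from $h(\theta^*(s))=h^\sharp(s)$.

Next we write $\frac12h^\sharp=T_\ell T_{\ell-1}\cdots T_0T_{-1}$. For $0\le l\le\ell$, let $\Omega_l$ be a copy of the set of triples $(a,\xi,b)$ consisting of $a\in V_0$, a state $\xi$ of the automaton and a bit $b$. We identify indices with basis vectors. The matrix $T_{-1}$ sends $a$ to $\chi(s)\,(a,\xi_0,0)\in\C^{\Omega_0}$, where $\xi_0$ is the initial state. For $0\le l<\ell$, the matrix $T_l$ from $\C^{\Omega_l}$ to $\C^{\Omega_{l+1}}$ is
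$$
T_l\,(a,\xi,b')=\sum_{b=0}^1\zeta\Bigl(\frac s{2^{l+1}}-\frac b2-\frac{b'}4\Bigr)(a,\xi b,b),
$$
where $\xi b$ is the next state. Its entries are nonnegative and its columns sum to $1$. Finally, $T_\ell$ sends $(a,\xi,b)$ to $\frac12X(\sigma)\mathbf 1_a$, where $\sigma$ is the output of the state $\xi$.

We now form a directed graph. Its nodes are the elements of the sets $\Omega_l$ and one midpoint for each nonzero term $c\,\e^{i\nu s}$ of each entry of each $T_l$. For such a term we draw an arc labelled $c\,\e^{i\nu s}$ from its column index to its midpoint, and an arc labelled $1$ from the midpoint to its row index. Arcs may start or end in $V_0$, but the elements of $V_0$ are not counted as nodes. Let $\mathsf B$, $\mathsf N$, $\mathsf C$ be the matrices of labels of the arcs from $V_0$ to nodes, between nodes, and from nodes to $V_0$.

The set $V_1$ consists of two copies $w^{\rm out},w^{\rm in}$ of each node $w$. Each arc becomes an edge, which leaves a node at its copy $w^{\rm out}$ and enters a node at its copy $w^{\rm in}$. For each node we add an edge $(w^{\rm out},w^{\rm in})$ labelled $-1$. This graph is simple. We define its weights by writing each label as $g_e\e^{i(\theta_e^0+\nu_es)}$. For general $\theta$ we replace the labels by $g_e\e^{i\theta_e}$, and we denote by $-\mathsf U$ the diagonal unitary matrix formed by the added edges. Then
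$$
D=\begin{pmatrix}0&(\mathsf N-\mathsf U)^*\\\mathsf N-\mathsf U&0\end{pmatrix},\quad
B=\begin{pmatrix}\mathsf C^*\\\mathsf B\end{pmatrix},\quad
h=h_0+h_0^*,\quad h_0=\mathsf C(\mathsf U-\mathsf N)^{-1}\mathsf B .
$$
The matrix $\mathsf N\mathsf U^{-1}$ is nilpotent of order $O(n)$ and has norm $O(1)$ on $\ell^1$. So $D$ is invertible and $\|D^{-1}\|\le2^{Cn}$.

The Neumann series expresses $h_0$ as a sum over paths. For any $s$, it shows that $h_0(\theta)=\widetilde T_\ell\cdots\widetilde T_{-1}$, where $\widetilde T_l$ arises from $T_l$ by multiplying each term by a factor $\e^{i\alpha}$, and $\alpha$ is a signed sum of at most four components of $\theta-\theta^*(s)$. These components belong to the two arcs of the term, its midpoint and its row index. In particular $h(\theta^*(s))=h^\sharp(s)$. If $|\theta-\theta^*(s)|_\infty\le1/n$, then $\widetilde T_l$ has norm at most $1+C/n$ on $\ell^1$ for $0\le l<\ell$. The two extreme factors and the derivatives of all factors have norm $O(n)$. Since $\ell=30n$, this proves \eqref{lip}.

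Lastly, we multiply the weights of the inner edges by $2^{-4qn}$ and those of the outer edges by $2^{-2qn}$. This leaves $h$ unchanged and gives $A_e\lesssim2^{-4n}$ on the inner edges.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

We take the network of Proposition~\ref{comp} and denote its matrix $h$ by $h_{\rm c}$. We set
$$
\psi^0=\mathbf 1_1,\qquad\beta=S_0^{-16},\qquad M=\frac{S_0^6}{3m_+},\qquad\text{so that}\quad\beta M=\frac1{3m_+S^2}.
$$
We add two vertices $a,b$ to $V_1$, and we join them to the vertex $2\in V_0$ by the triangle
$$
e_0=(a,b),\qquad e_1=(b,2),\qquad e_2=(2,a).
$$
These edges have the weights $\gamma,\sqrt{\gamma M/2},\sqrt{\gamma M/2}$, the initial phases $0,0,\pi/2$, and the rates $\nu_e=0$. Inverting the new $2\times2$ block of $D$, we find for the enlarged network
$$
h=h_{\rm c}+M\sin\varphi\;\mathbf 1_2\mathbf 1_2^*,\qquad\varphi=\theta_{e_0}+\theta_{e_1}+\theta_{e_2}-\pi/2 .
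$$
Note that $A_{e_0}=1$. We choose $\kappa=2^{-C_1n}$, with an integer $C_1$ so large that Proposition~\ref{elim} applies, that $\kappa\le S^{-10}$, and that $\sum_{e\ne e_0}A_e\le2^{-2n}$.

We first analyse functions which satisfy \eqref{slow} up to errors $\kappa$. Below, $\eta$ stands for any quantity bounded by $n^CS_0^{-1}$. We have $|\psi|=1+O(\kappa S)$. For the edges outside the triangle, as long as \eqref{lip} applies, we have $|y_e'|\le n^C\beta$ and thus
$$
|\theta_e(s)-\theta_e^*(s)|\le n^C\beta S^2=n^CS_0^{-6}.
$$
By continuity this holds on all of $[0,S]$. Since $\beta S^3=S_0^{-1}$, we deduce from \eqref{lip} and \eqref{gate} that
\begin{equation}\label{close}
\int_0^S\bigl\|h_{\rm c}(\theta(s))+\Xi(s)-\chi(s)X(\sigma_{\lfloor s\rfloor})\bigr\|\dd s\le\eta .
\end{equation}
For the three edges of the triangle, \eqref{slow} gives
\begin{equation}\label{push}
\theta_e(s)-\theta_e^0=\frac{m_e}{3m_+S^2}\int_0^s(s-s')\cos\varphi(s')\,|\psi_2(s')|^2\dd s'+O(\kappa S^2).
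\end{equation}
In particular $|\varphi(s)|\le\frac12(s/S)^2+O(\kappa S^2)$.

It follows that $\int_0^{S_0}M|\sin\varphi|\dd s\lesssim S_0^{-1}$, so the triangle does not disturb the computation on $[0,S_0]$. The propagator of $i\psi'=\chi(s)X(\sigma_j)\psi$ over $[j,j+1]$ is the permutation matrix of $\sigma_j$. By \eqref{close}, Duhamel's formula and Lemma~\ref{word}, the vector $\psi(S_0)$ is within $\eta$ of $\mathbf 1_2$ if the formula is true, and within $\eta$ of $\mathbf 1_1$ if it is false.

On $[S_0,S]$ we have $X(\sigma_j)=0$. There, by \eqref{close}, the matrix $h+\Xi$ is real and diagonal up to a term whose norm has integral at most $\eta$. Hence $|\psi_2|$ varies by at most $\eta$ on this interval. We insert this in \eqref{push}, recalling that $|\varphi|\le\frac12+\eta$, and obtain
\begin{equation}\label{answer}
\begin{aligned}
&|\theta_{e_0}(S)|\le\eta&&\text{if the formula is false},\\
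&\frac{m_-\cos(1/2)}{6m_+}-\eta\le\theta_{e_0}(S)\le\frac16+\eta&&\text{if it is true}.
\end{aligned}
\end{equation}
We put $c=m_-/(7m_+)$ and note that $\cos(1/2)>6/7$.

It remains to return to \eqref{nls}. We compute a realization of the network by Proposition~\ref{real}, and a vector $z^0$ with dyadic rational components within $\kappa^{10}/2$ of the vector $z^*$ of \eqref{zstar}. This takes polynomial time, since only $O(n)$ digits are needed. We apply Proposition~\ref{av} with $L=\kappa^{-2}S$ and $\delta=2^{-C_2n}$, where the integer $C_2$ is so large that its hypothesis holds and $\delta^{1/3}\le\kappa^{10}$. The algorithm returns
$$
u_0=\delta\sum_{j\in\J}z_j^0\e^{ik_j\cdot x},\qquad T=\delta^{-2q}\kappa^{-2}S,
$$
together with the frequencies $k_j^+$ of $P_{e_0}$ and $k_j^-$ of $Q_{e_0}$.

Property (i) is clear. Proposition~\ref{elim} applies to the $\delta^{1/3}$-solution given by Proposition~\ref{av}. The pumps of $e_0$ have intensity $1+O(\kappa)$ and $|z^0|^2=2q+O(2^{-2n})$, which gives (ii). Moreover $\Theta=\theta_{e_0}(S)+O(\delta^{1/3})$, so (iii) follows from \eqref{answer}. A perturbation as in the theorem changes $z^0$ by $O(\delta^2)$, and the same argument applies to it. This proves Theorem~\ref{main}.\qed

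\begin{proof}[Proof of Corollary \ref{cor}]
Let $\varepsilon\le c/(7q)$. We pad the formula with dummy variables so that $n$ is large. By (i), the datum $u_0$ then lies in the prescribed ball. By (ii) and the Cauchy--Schwarz inequality, the relative errors of the $2q$ coefficients $\widehat U(k_j^\pm)$ add up to at most $(2q+o(1))\varepsilon$. Thus $U$ determines $\Theta$ within $3q\varepsilon\le3c/7$, in polynomial time. By (iii), comparing the modulus of the result with $c/2$ decides the formula.
\end{proof}

\begin{rem}\label{remspace}
The alternative \eqref{answer} holds for every $\kappa^{10}$-solution starting at $z^0$. One such curve is the explicit Euler polygon for the network, with step size $2^{-Cn}$ and computed with $O(n)$ digits. Time stepping therefore decides our instances in polynomial space. For this family, the hypothesis $\mathrm{P}\ne\mathrm{PSPACE}$ cannot be dispensed with.
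\end{rem}

\section{Proof of Proposition \ref{real}}\label{secarith}

In both cases we express the frequencies through parameters in such a way that (R1) holds identically. The parameters are chosen independently and uniformly in ranges of size at most $J^C$. We then exhibit at most $J^C$ bad events, whose probabilities have sum less than $1$, and outside which we have a realization. Each event depends on $O(1)$ parameters and can be tested in polynomial time. Its conditional probabilities can thus be computed by enumeration. Fixing the parameters one at a time, without increasing the conditional expectation of the number of bad events, gives the required algorithm.

\subsection{The case $d=1$, $q\ge2$}
Each vertex carries a parameter $x_a$, and we set $k_a=2x_a$. Each edge $e=(a,b)$ carries its own parameters $\alpha_1,\dots,\alpha_{q-1}$ and $\xi_1,\dots,\xi_q$. With $\alpha_q=-1-\sum_{l<q}\alpha_l$, the frequencies of $P_e$ and $Q_e$ are respectively
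\begin{equation}\label{param}
x_a+x_b+\xi_l+\alpha\cdot\xi\pm\alpha_l(x_a-x_b),\qquad1\le l\le q .
\end{equation}
Write the two sides in (R1) as $(m_l\pm d_l)_{0\le l\le q}$, where $l=0$ stands for $k_a$ and $k_b$. The resonance conditions read $\sum d_l=\sum m_ld_l=0$. One checks that \eqref{param} solves them, and that every real solution with $k_a\ne k_b$ has this form.

Every real solution $(k_j)_{j\in\J}$ of these conditions is a limit of solutions of this form. Indeed, eliminating $d_q$ leaves the equation $\sum_{l<q}(m_l-m_q)d_l=0$. As $q\ge2$, its left side is a nonconstant harmonic polynomial in $m_1,\dots,m_q,d_1,\dots,d_{q-1}$. It changes sign near each of its zeros, so the zeros persist when $k_a$ and $k_b$ are slightly moved.

Let $\rho_e=\mathbf 1_{\{a\}\cup P_e}-\mathbf 1_{\{b\}\cup Q_e}$, and let $\mathcal R\subset\Z^\J$ be the group generated by these vectors. Since $|\sum t_e\rho_e|_1\ge2q\sum|t_e|$ and $q\ge2$,
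\begin{equation}\label{short}
\text{the only }\rho\in\mathcal R\text{ with }|\rho|_1\le2q+2\text{ are }0\text{ and the vectors }\pm\rho_e .
\end{equation}
For $\lambda\in\Z^\J$ with $\sum\lambda_j=2$ and $|\lambda|_1\le2q$, we consider the polynomial in the parameters
$$
\Delta_\lambda=2\sum_j\lambda_jk_j^2-\Bigl(\sum_j\lambda_jk_j\Bigr)^2 .
$$
We call $\lambda$ \emph{exceptional} if $\lambda-\mathbf 1_i-\mathbf 1_j\in\mathcal R$ for some $i,j$. By \eqref{short} this is easy to test.

\begin{lemma}\label{neg}
If $\lambda$ is not exceptional, then $\Delta_\lambda$ takes a negative value at a real point.
\end{lemma}

\begin{proof}
Assume that $\Delta_\lambda\ge0$, and write $\lambda(X)=\sum_{j\in X}\lambda_j$. Call $X\subset\J$ balanced if $\rho_e(X)=0$ for all $e$. In that case $k=\mathbf 1_X$ solves the conditions (R1). Hence $2\lambda(X)-\lambda(X)^2\ge0$, and so $\lambda(X)\ge0$.

Let $t_e^-=-\min_{P_e}\lambda$ and $t_e^+=\min_{Q_e}\lambda$. One pump of $P_e$ and one of $Q_e$ form a balanced set, so $t_e^-\le t_e^+$. A set $Y\subset V$ becomes balanced if we add a minimizing pump of $Q_e$ for each edge leaving $Y$, and a minimizing pump of $P_e$ for each edge entering $Y$. Therefore
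$$
\sum_{e\text{ entering }Y}t_e^--\sum_{e\text{ leaving }Y}t_e^+\le\lambda(Y)\qquad\text{for all }Y\subset V .
$$
By Hoffman's circulation theorem \cite[Chapter 11]{Sch03}, these inequalities imply that there is an integer flow $t_e\in[t_e^-,t_e^+]$ whose net inflow at each vertex $a$ is at most $\lambda_a$. This says that $\lambda+\sum t_e\rho_e$ has nonnegative entries. Their sum is $2$, so $\lambda$ is exceptional.
\end{proof}

We use the following form of Hilbert's irreducibility theorem, due to Cohen \cite{Coh81}; see also \cite[Section 3.4]{Ser92}. If $\Delta\in\Z[y_1,\dots,y_m]$ is not a square in $\mathbb{Q}(y_1,\dots,y_m)$, then the proportion of $y\in\{1,\dots,N\}^m$ for which $\Delta(y)$ is a square is $O_\Delta(N^{-1/2}\log N)$.

Our bad events are that $\Delta_\lambda$ takes a square value, for a non-exceptional $\lambda$. There are $O(J^{2q})$ of them. Up to renaming the variables, the $\Delta_\lambda$ belong to a finite list which depends only on $q$. By Lemma~\ref{neg}, the sum of the probabilities is less than $1$ if the parameters range over $\{1,\dots,J^{5q}\}$ and $J$ is large.

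Suppose that no bad event occurs. Given a resonance as in (R2), choose two entries $l,l'$ of its second side which include all entries outside $\Lambda$. The other entries define a vector $\lambda$ as above with
$$
l+l'=\sum\lambda_jk_j,\qquad l^2+l'^2=\sum\lambda_jk_j^2 .
$$
Then $\Delta_\lambda=(l-l')^2$, so $\lambda-\mathbf 1_i-\mathbf 1_j\in\mathcal R$ for some $i,j$. By (R1) this forces $\{l,l'\}=\{k_i,k_j\}$, and \eqref{short} gives (R2).

Finally, if $k_i=k_j$ with $i\ne j$, then $\Delta_\lambda=0$ for $\lambda=3\cdot\mathbf 1_i-\mathbf 1_j$. But this $\lambda$ is not exceptional by \eqref{short}, because every vector $\lambda-\mathbf 1_{i'}-\mathbf 1_{j'}$ has between one and four nonzero entries. So the map $j\mapsto k_j$ is injective.

\subsection{The case $d=2$, $q=1$}
We identify $\Z^2$ with $\Z[i]$. Two pairs form a resonance when they are the diagonals of a rectangle, that is, when they have the same midpoint and the same length. We write $P_e,Q_e$ for the two pumps of $e=(a,b)$, and we call $\{a,P_e\}$ and $\{b,Q_e\}$ its diagonals. Given (R1), it suffices to prove the following for all $j\ne j'$ and $v=k_j-k_{j'}$.
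\begin{itemize}
\item[$(*)$] We have $v\ne0$. If $z\in\Gamma$ and $|z|=|v|$, then $z=\pm v$, or else $\{j,j'\}$ is a diagonal of an edge and $\pm z$ is the difference vector of the other diagonal.
\end{itemize}
This cannot hold with $\Gamma=\Z[i]$, because of $z=\overline v$. We use a sublattice defined by two congruences.

We label the vertices by $1,\dots,|V|$. We choose distinct primes $s_e\in(J,J^2]$ for the edges, and two distinct primes $p,r\equiv3\pmod4$ in $[J^8,2J^8]$. The last two remain prime in $\Z[i]$. Let $g\in\Z[i]$, with $|g|\le2pr$, be prime to $pr$; it will be fixed below. The parameters are Gaussian integers $\xi_a$, $a\in V$, with both coordinates in $\{1,\dots,N\}$, where $N=J^{27}$. For $e=(a,b)$ we set
\begin{gather*}
x_a=ag+pr\,\xi_a,\qquad k_a=rx_a,\qquad o_e=is_ep\,(x_b-x_a),\qquad k_{Q_e}=k_a+o_e,\qquad k_{P_e}=k_b+o_e,\\
\Gamma=(\Z g+p\Z[i])\cap(\Z ig+r\Z[i]).
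\end{gather*}
Then (R1) holds, all $k_j$ lie in $\Gamma$, and $|k_j|\le N^2/2$ for large $J$.

\smallskip
\emph{The differences.} Fix $j\ne j'$. One of the primes $p,r$, which we call $p_*$, does not divide $v$. To see this, say that $a$ and $Q_e$ have base $a$, and that $P_e$ has base $b$. If $j,j'$ have different bases $a,a'$, then $v\equiv r(a-a')g\pmod p$, and we take $p_*=p$. Otherwise $v=\pm o_e$, or $v=o_e-o_{e'}$ with $e'=(a',b')\ne e$. Then $v\equiv ipgt\pmod r$, where $t$ is $\pm s_e(b-a)$ or $s_e(b-a)-s_{e'}(b'-a')$. By the choice of the $s_e$ we have $0<|t|\le2J^3$, and we take $p_*=r$. In particular $v\ne0$.

We write $v=\sum c_ax_a$, with at most four nonzero coefficients $c_a\in\Z[i]$, and $v=cy$, where $c$ is a greatest common divisor of the $c_a$. It does not depend on $g$ or on the $\xi_a$. For a diagonal of $e$ we take $c=r\pm is_ep$. Then $p_*=p$, and the other diagonal is $\pm\overline cy$. For all other pairs,
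\begin{equation}\label{gcd}
c\text{ divides }pr\,m\text{ for some integer }m\text{ with }0<|m|\le2J^2 .
\end{equation}
This is clear for two vertices, for a side of the rectangle of an edge, and for a pump and a vertex off its edge, since one coefficient is then $\pm r$ or $\pm is_ep$. For pumps of two different edges $e,e'$, each edge has an end which is not on the other. Up to sign, the coefficients of these ends are $\epsilon r\pm is_ep$ and $\epsilon'r\pm is_{e'}p$ with $\epsilon,\epsilon'\in\{0,1\}$. One of them, or their difference, gives \eqref{gcd}.

\smallskip
\emph{Rational points of the circle.} Every $\omega\in\mathbb{Q}(i)$ with $|\omega|=1$ is, in lowest terms, a unit times $\overline\beta/\beta$. We call $\beta$ its denominator and $\hgt(\omega)=|\beta|$ its height, so that $\hgt(\omega^{-1})=\hgt(\omega)$. As $\beta$ is prime to $\overline\beta$, it is prime to $pr$, and $\omega$ can be reduced modulo $p_*$. If $|y'|=|y|\ne0$ in $\Z[i]$, then the denominator $\beta$ of $y'/y$ divides $y$. Writing $y=\alpha\beta$, we see that $y'/\overline y$ is a unit times $\alpha/\overline\alpha$. Hence
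\begin{equation}\label{h1}
\hgt(y'/y)\hgt(y'/\overline y)\le|y| .
\end{equation}
If $\omega_1\ne\omega_2$ are congruent modulo $p_*$, clearing denominators gives
\begin{equation}\label{h2}
2\ge|\omega_1-\omega_2|\ge\frac{p_*}{\hgt(\omega_1)\hgt(\omega_2)} .
\end{equation}
A residue class therefore contains $O(1+H^2/p_*)$ points of height at most $H$. Summing over dyadic $H$, we get for each class
\begin{equation}\label{h3}
\sum_{J^2<\hgt(\omega)\le N}\hgt(\omega)^{-2}\lesssim J^{-4}+p_*^{-1}\log N\lesssim J^{-4}.
\end{equation}

\smallskip
\emph{The choice of $g$.} By the divisor bound, for large $J$ there are at most $J^3$ triples $(j,j',c')$ with $c'\in\Z[i]$ and $|c'|=|c|$. There are $O(J^4)$ points of height at most $J^2$. On the other hand, $g/\overline g$ takes $p+1$ values modulo $p$ and, independently, $r+1$ values modulo $r$. As $p,r\ge J^8$, we can find $g$ by enumeration such that, for every triple,
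\begin{equation}\label{choice}
\text{the classes of }\pm(g/\overline g)(\overline c/c')\text{ modulo }p_*\text{ contain no point of height at most }J^2 .
\end{equation}

\smallskip
\emph{The bad events.} Suppose that $z$ violates $(*)$ for the pair $j,j'$. By the definition of $\Gamma$, we have $z\equiv tv\pmod{p_*}$ for an integer $t$. Since $|z|=|v|$ and $p_*\nmid v$, we get $t^2\equiv1$. After a change of sign, $z\equiv v$. Splitting the denominator of $z/v$ into a divisor of $c$ and a divisor of $y$, we write $z=c'y'$ with $|c'|=|c|$ and $|y'|=|y|$. As $v/\overline v\equiv\pm g/\overline g$, we have
$$
\omega:=y'/y\equiv c/c',\qquad\omega':=y'/\overline y\equiv\pm(g/\overline g)(\overline c/c')\pmod{p_*}.
$$
By \eqref{choice}, $\hgt(\omega')>J^2$. We claim that also $\hgt(\omega)>J^2$. Note that $\omega\ne c/c'$, because $z\ne v$. If the pair is not a diagonal, \eqref{gcd} gives $\hgt(c/c')\le2J^2$, and \eqref{h2} yields $\hgt(\omega)\ge J^6/4$. For a diagonal we have $c\equiv\overline c\pmod p$ and $z\ne\overline cy$. Thus $\omega$ is congruent to both $c/c'$ and $\overline c/c'$, and different from both. By \eqref{h1}, one of these has height at most $|c|^{1/2}\le2J\sqrt p$. Then \eqref{h2} yields $\hgt(\omega)\ge J^3/4$. This proves the claim.

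By \eqref{h1} and $|y|\le N^2$, one of $\omega,\omega'$ has its height in $(J^2,N]$. Its denominator, or the conjugate of its denominator, divides $y$.

Now let $\beta$ be prime to $pr$, with $|\beta|\le N$. Each $\xi_a$ falls in a given class modulo $\beta$ with probability $O(|\beta|^{-2})$. Moreover, $y$ is an affine function of at most four of the $\xi_a$, and it is surjective modulo $\beta$, because the numbers $c_a/c$ are coprime. Hence $\beta$ divides $y$ with probability $O(|\beta|^{-2})$. We sum over the triples $(j,j',c')$ and the three residue classes above, and use \eqref{h3}. The probabilities that $(*)$ fails add up to $O(J^3\cdot J^{-4})$, which is less than $1$ for large $J$. Each of these events can be tested by listing all $z$ with $|z|=|v|$. This completes the proof of Proposition~\ref{real}.\qed

\end{document}
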